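\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\renewcommand{\algorithmcfname}{Mechanism}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Deterministic Truthful Facility Location Beyond the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider deterministic strategyproof mechanisms that open several facilities for agents with private positions, where each agent pays her distance to the closest facility. For two facilities, bounded approximation ratios are known on the line and on the circle, and Lu, Sun, Wang and Zhu (2010) asked about other spaces. We prove that no bounded ratio is possible in the Euclidean plane or in any higher dimension, even for three agents and without assuming anonymity, continuity or Pareto optimality. More generally, intervals and circles are the only networks or connected Riemannian manifolds that admit a bounded ratio. We also show that a constant factor more facilities removes the obstacle. In every space of bounded doubling dimension, a deterministic strategyproof mechanism matches the optimal maximum cost of $k$ facilities by opening $O(k)$ of them, and another matches the optimal social cost of $n$ agents by opening $O(k\log n)$.
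\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that you chair the council of Flatfield, which has money for two clinics. When the town consisted of a single road, the council had a simple procedure: ask where everybody lives, and build at the first and the last house. Nobody could gain by lying, and the longest walk was at most twice as long as necessary. The town has since spread in all directions, and there is no first or last house any more. You need a new procedure, and your demands are modest. It may favor some residents over others, and it may make people walk a million times farther than necessary. It only has to discourage lies, involve no lottery, and come with \emph{some} guarantee. Does such a procedure exist?

This is an instance of the \emph{truthful facility location problem} \citep{PT13,survey}. With several facilities, the answer depends on how agents use them. \citet{DKV26} obtained constant approximation ratios for two facilities on the line when an agent pays her total distance to the facilities, or her distance to the farthest one. They did so even for mechanisms that are distributed and may build only at reported positions, and they proposed studying the distance to the $q$-th closest facility next. The case $q=1$ is the classical one. Away from the line it is poorly understood, even for centralized mechanisms that may build anywhere.

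For two facilities and $n$ agents, deterministic strategyproof mechanisms approximate the social cost within $n-2$ on the line \citep{PT13} and within $n-1$ on the circle \citep{LSWZ10}. \citet{LSWZ10} asked whether a bounded ratio is possible in other metric spaces. \citet{FT14} showed that it is not possible on a star, building on their characterization of mechanisms on the line. This does not settle the plane, which contains no isometric copy of a star. For the plane, unbounded ratios had been shown for the particular family of percentile mechanisms \citep{SBS13,Walsh20}.

\subsection{Our Contribution}
Our main result answers the question of \citet{LSWZ10} for Euclidean spaces, for all networks, and for all Riemannian manifolds. \emph{In $\R^d$ with $d\ge2$, no deterministic strategyproof mechanism for two facilities has a bounded approximation ratio} (Theorem~\ref{thm:euclid}). This holds already for three agents, for both the social and the maximum cost, and with no further assumption on the mechanism. The obstacle is local: it appears in any space that looks like $\R^d$, or like a junction of at least three roads, around a single point, and it persists for all $n>k\geq2$. As a result, a network or connected Riemannian manifold admits a two-facility mechanism with a bounded ratio if and only if it is an interval or a circle (Theorem~\ref{thm:classification}).

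We complement this by showing that deterministic mechanisms become very effective if they may open more facilities than the benchmark. We define a class of anonymous strategyproof mechanisms for spaces of doubling dimension $d$. For any $k$ and $\eps\in(0,1]$, one member opens $(2/\eps)^{O(d)}k$ facilities, and its maximum cost is at most $\eps$ times the optimum for $k$ facilities. Another gives the same guarantee for the social cost with $(2/\eps)^{O(d)}k\log n$ facilities. Both guarantees extend to the distance to the $q$-th closest facility. These mechanisms build at points that nobody reported, and this is unavoidable: in the plane, an agent-constrained strategyproof mechanism with a bounded ratio must build at \emph{every} report. Table~\ref{tab:overview} summarizes the results.

\renewcommand{\arraystretch}{1.3}
\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c}
Facilities opened & Maximum cost & Social cost & Theorem\\ \hline
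$k$ & unbounded & unbounded & \ref{thm:euclid}, \ref{thm:local}\\ \hline
$n-1$, at reported positions & unbounded & unbounded & \ref{thm:constrained}\\ \hline
$2^{O(d)}k$ & $\le1$ & $\le n$ & \ref{thm:max}\\ \hline
$2^{O(d)}k\log n$ & $\le1$ & $\le1$ & \ref{thm:max}, \ref{thm:sum}\\ \hline
\end{tabular}
\caption{Approximation ratios of deterministic strategyproof mechanisms in $\R^d$, $d\ge2$, against the best solution with $k$ facilities, for $n>k\ge2$.}
\label{tab:overview}
\end{table}

Our mechanisms decide whether a location is available by looking only at agents who are far from it. A nearby agent already supports the location as much as she can, and a distant agent who could make it available is offered something better. Our impossibility proof examines two nearby agents who have to share a facility. It shows that one of them can prevent the other from pulling the facility toward the third agent, and that this power spreads from one pair of agents to the others. In the end two agents hold it against each other, which is impossible.

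\subsection{Related Work}
Strategyproof rules for one facility on the line were characterized by \citet{Moulin80}; see \citet{BJ83} and \citet{PSS92} for Euclidean spaces. The study of approximation ratios began with \citet{PT13}. The closest work to ours is that of \citet{FT14}. Besides their result for the star, they proved that $n-2$ is optimal for two facilities on the line when $n\ge5$, and that no anonymous mechanism has a bounded ratio there for three or more facilities. We borrow from them and from \citet{LSWZ10} the use of image sets, which we call menus. The reduction of two nearby agents to a one-facility problem, and the idea of sliding such a pair along a line, are also due to \citet{FT14}. \citet{Walsh20} proved that anonymity, Pareto optimality and strategyproofness are incompatible for several facilities in Euclidean space. A bounded ratio requires neither of the first two properties.

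Randomization gives a ratio of $4$ for two facilities in any metric space \citep{LSWZ10}; see \citet{MP26} for recent improvements. On the line, it gives a ratio of $n$ for any number of facilities \citep{FT16}, and a constant for three \citep{AMS26}; see also \citet{Jia26}. Other work considers $n-1$ facilities \citep{EGTPS11}, allows facilities outside the space occupied by the agents \citep{FHP25,GKSS26}, or restricts them to reported positions \citep{DLV24,DKV26}. Our lower bounds allow arbitrary centralized mechanisms, so they also cover distributed ones.

Our upper bounds use standard clustering tools. These are nested nets \citep{KL04}, the comparison of a radius times a population with a threshold, in the spirit of \citet{MP03}, and the count over $O(\log n)$ scales familiar from coresets \citep{HM04}. What we add is a rule for selecting net points that is strategyproof.

\section{The Model}\label{sec:model}
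There are $n\geq2$ agents in a metric space $(X,\dist)$. Agent $i$ has a private position $x_i\in X$, and $\bx=(x_1,\dots,x_n)$ is the \emph{profile}. A \emph{mechanism} $f$ maps every profile to a nonempty finite set of facility locations. All mechanisms are deterministic. A \emph{$k$-facility mechanism} always opens at most $k$ facilities. The cost of agent $i$ for a set $F$ is $\dist(x_i,F)$. The \emph{social cost} and the \emph{maximum cost} are
\[
\SC(F|\bx)=\sum_i\dist(x_i,F),\qquad \MC(F|\bx)=\max_i\dist(x_i,F).
\]
We write $\SC^*_k(\bx)$ and $\MC^*_k(\bx)$ for their infima over sets of at most $k$ points. We use this notation for any multiset of positions, with value $0$ for the empty one.

A mechanism has a \emph{bounded ratio against $k$ facilities} if there is a number $\rho$, which may depend on $n$, $k$ and $X$, such that $\MC(f(\bx)|\bx)\le\rho\cdot\MC^*_k(\bx)$ for all $\bx$. Since $\MC\le\SC\le n\cdot\MC$, the social cost would give the same notion. For a $k$-facility mechanism, the comparison is always against $k$ facilities.

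A mechanism is \emph{strategyproof} if $\dist(x_i,f(\bx))\le\dist(x_i,f(z,\bx_{-i}))$ for all $\bx$, $i$ and $z\in X$. The \emph{menu} of agent $i$, given the other reports, is $I=\bigcup_{z\in X}f(z,\bx_{-i})$. Strategyproofness says that
\begin{equation}\label{eq:menu}
\dist(z,f(z,\bx_{-i}))=\dist(z,I)\qquad\text{for all }z\in X.
\end{equation}
We use the following consequences freely. Menus are closed. An agent who reports a point of her menu gets a facility there. A facility closest to an agent is a closest point of her menu. In particular, if her menu has a unique closest point, that point is opened.

\section{A Class of Strategyproof Mechanisms}\label{sec:class}
In this section and the next, $X$ has doubling dimension at most $d$, where $d\ge1$: every ball can be covered by $2^d$ balls of half its radius. Thus, for $0<\delta\le R$, a ball of radius $R$ contains at most $(2R/\delta)^{O(d)}$ points at pairwise distances at least $\delta$. The space $\R^d$ has doubling dimension $O(d)$.

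Independently of the reports, fix sets $P_r\subseteq X$ for all $r\in\{2^s:s\in\mathbb{Z}\}$ with three properties: $P_{2r}\subseteq P_r$, distinct points of $P_r$ are at least $r/2$ apart, and every point of $X$ is within distance $r$ of a point of $P_r$.\footnote{Let $P_1$ be a maximal $1/2$-separated set. For $r<1$, extend $P_{2r}$ to a maximal $r/2$-separated set. For $r>1$, take a maximal $r/2$-separated subset of $P_{r/2}$. In the last case the covering radius is at most $1/2+1+\dots+r/2<r$.} A \emph{site} is a pair $(c,r)$ with \emph{center} $c\in P_r$ and \emph{scale} $r$. Its \emph{zone} is the closed ball of radius $9r$ around $c$.

The parameter of our mechanisms is a \emph{threshold function} $\tau$. It assigns a nonnegative real number to each multiset of at most $n-1$ points, and is nondecreasing under inclusion. A site $(c,r)$ is \emph{active} if its zone contains at least one report and $r\ge\tau(O)$, where $O$ is the multiset of reports outside the zone. Let $A(\bx)$ be the set of centers of active sites. It is nonempty, since a large enough scale gives an active site. Mechanism $\mathcal{M}(\tau)$ gives each agent her favorite point of $A(\bx)$; see Mechanism~\ref{mech}.

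\begin{algorithm}[h]
\caption{$\mathcal{M}(\tau)$}\label{mech}
{\bf Input:} Profile $\bx$\;
{\bf Output:} Set $F$ of facility locations\;
$F\gets\varnothing$\;
\For{each distinct reported position $z$}{
\eIf{$\dist(z,A(\bx))=0$}{add $z$ to $F$\;}{add to $F$ one point of $A(\bx)$ closest to $z$, using a fixed tie-breaking order\;}
}
\end{algorithm}

The next lemma shows both that the mechanism is well defined and that it is strategyproof.

\begin{lemma}\label{lem:active}
Let $\bx$ and $\bx'$ differ at most in the report of agent $i$. Let $(c,r)$ be active in $\bx'$, and put $D=\dist(x_i,c)$. If $D\le9r$, then $(c,r)$ is active in $\bx$. If $D>9r$, then $\dist(x_i,A(\bx))\le D/2$.
\end{lemma}
\begin{proof}
Let $O'$ be the multiset of reports of $\bx'$ outside the zone of $(c,r)$. If $D\le9r$, the zone contains $x_i$. The reports of $\bx$ outside it then form a sub-multiset of $O'$, so the site is active in $\bx$.

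If $D>9r$, choose a site $(c',r')$ with $D/4<r'\le D/2$ and $\dist(x_i,c')\le r'$. Then $r'>r$. Every point in the zone of $(c,r)$ is within $9r+D+r'<2D+r'<9r'$ of $c'$. Hence the zone of $(c',r')$ contains both $x_i$ and the zone of $(c,r)$. The multiset $O$ of reports of $\bx$ outside this larger zone satisfies $\tau(O)\le\tau(O')\le r<r'$. So $c'\in A(\bx)$.
\end{proof}

Suppose that $\delta=\dist(x_i,A(\bx))>0$. By the lemma with $\bx'=\bx$, every active site whose center is at distance less than $2\delta$ from $x_i$ has scale at least $\delta/9$. There are finitely many such centers, so a closest one exists.

\begin{theorem}\label{thm:sp}
For every threshold function $\tau$, mechanism $\mathcal{M}(\tau)$ is strategyproof.
\end{theorem}
\begin{proof}
All facilities lie in the closure of the set of active centers. So agent $i$ pays $\dist(x_i,A(\bx))$ when truthful, and at least $\dist(x_i,A(\bx'))$ after a deviation to $\bx'$. Lemma~\ref{lem:active} gives $\dist(x_i,A(\bx))\le\dist(x_i,c)$ for every $c\in A(\bx')$.
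\end{proof}

We say that an agent \emph{uses} an active site if its center is the facility added for her position. The following lemma helps us count facilities.

\begin{lemma}\label{lem:group}
Let $\Delta>0$ and $\gamma\in(0,1]$. Consider agents at pairwise distances at most $\Delta$, each of whom uses a site of scale at least $\gamma\Delta$. At most $(2/\gamma)^{O(d)}$ facilities are added for these agents.
\end{lemma}
\begin{proof}
Let $\delta$ be their largest cost and $E=\max\{\delta,\Delta\}$. Their facilities lie in a ball of radius $2E$. By Lemma~\ref{lem:active}, an agent who uses a site of scale $r$ has cost at most $9r$. If $\delta\ge2\Delta$, all these agents have cost at least $\delta-\Delta\ge E/2$, so their sites have scale at least $E/18$. Otherwise their sites have scale at least $\gamma\Delta\ge\gamma E/2$. As the nets are nested, distinct facilities are at least $\gamma E/36$ apart in both cases.
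\end{proof}

\section{Upper Bounds with Additional Facilities}\label{sec:upper}
We now choose a threshold function for each objective. Throughout, $n>k\ge1$ and $\eps\in(0,1]$.

\subsection{Maximum Cost}
\begin{theorem}\label{thm:max}
There is a strategyproof mechanism that opens at most $(2/\eps)^{O(d)}k$ facilities and has maximum cost at most $\eps\cdot\MC^*_k(\bx)$.
\end{theorem}
\begin{proof}
We run $\mathcal{M}(\tau)$ with $\tau(O)=\frac\eps2\MC^*_k(O)$. Let $R=\MC^*_k(\bx)$. Every site with scale at least $\eps R/2$ and a report in its zone is active. If $R>0$, a scale in $[\eps R/2,\eps R)$ shows that every cost is at most $\eps R$. If $R=0$, all costs are zero.

To count the facilities, let $R'=\MC^*_{k+1}(\bx)$. If $R'=0$, there are at most $k+1$ distinct reports, and hence at most $k+1$ facilities. Assume $R'>0$. For an active site $(c,r)$, we can serve its zone from $c$ and the multiset $O$ of remaining reports from $k$ other points. Therefore
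\[
R'\le\max\{9r,\MC^*_k(O)\}\le9r/\eps.
\]
So all active sites have scale at least $\eps R'/9$. In particular, $A(\bx)$ is closed, and every agent uses a site. Partition the agents into at most $k+1$ sets of diameter at most $3R'$, and apply Lemma~\ref{lem:group} to each with $\gamma=\eps/27$.
\end{proof}

\subsection{Social Cost}
\begin{theorem}\label{thm:sum}
There is a strategyproof mechanism that opens at most $(2/\eps)^{O(d)}k\log n$ facilities and has social cost at most $\eps\cdot\SC^*_k(\bx)$.
\end{theorem}
\begin{proof}
Let $C=(2/\eps)^{O(d)}$ bound the number of points of $P_r$ in a ball of radius $18r/\eps$, for all $r$. We run $\mathcal{M}(\tau)$ with
\[
\tau(O)=\frac{\theta\cdot\SC^*_k(O)}{n-|O|},\qquad\text{where }\theta=\frac{\eps}{6CkH}\text{ and }H=\log_2n+2.
\]
This function is nondecreasing under inclusion. The \emph{weight} $w$ of a site is its scale times the number of reports in its zone. A site of positive weight is active exactly when $w\ge\theta\cdot\SC^*_k(O)$.

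Given a finite set $G\subseteq X$, call a site $(c,r)$ \emph{near} if $\dist(c,G)\le18r/\eps$, and \emph{far} otherwise. There are at most $C|G|$ near sites of each scale. If agent $i$ is in the zone of a far site of scale $r$, then
\begin{equation}\label{eq:far}
r<\tfrac{\eps}{9}\dist(x_i,G).
\end{equation}
Each agent is in at most $C$ zones of each scale. Summing a geometric series for each agent, we see that the far sites have total weight at most $C\cdot\SC(G|\bx)$.

\medskip\noindent{\bf The cost.}
Let $S=\SC^*_k(\bx)$. If $S=0$, every site of positive weight is active and all costs are zero. Otherwise, let $W=\theta S$, and choose $G$ with $|G|\le k$ and $\SC(G|\bx)\le2S$. Agents with cost at most $W/n$ contribute at most $W$ in total.

Assign each remaining agent $i$, with cost $\delta_i$, to a site $(c,r)$ such that $\delta_i/2\le r<\delta_i$ and $\dist(x_i,c)\le r$. This site is inactive, so its weight is less than $W$. Its scale thus lies in $(W/(2n),W)$, which leaves at most $H$ possibilities. The agents assigned to one near site pay at most twice its weight. An agent assigned to a far site pays at most $\frac{2\eps}{9}\dist(x_i,G)$, by \eqref{eq:far}. The social cost is therefore at most
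\[
W+2CkHW+\tfrac{4\eps}{9}S\le\tfrac\eps2S+\tfrac{4\eps}9S\le\eps S.
\]

\medskip\noindent{\bf The number of facilities.}
Let $S'=\SC^*_{k+1}(\bx)$. As before, we may assume $S'>0$. An active site of weight $w$ satisfies $S'\le9w+\SC^*_k(O)\le10w/\theta$. So it has weight at least $W'=\theta S'/10$ and scale at least $W'/n$. In particular, every agent uses a site. Now define near and far with respect to a set $G$ with $|G|\le k+1$ and $\SC(G|\bx)\le2S'$.
\begin{itemize}
\item There are at most $2CS'/W'=20C/\theta$ active far sites.
\item There are at most $C(k+1)(\log_2(10n/\theta)+1)$ active near sites of scale less than $S'$.
\item The agents can be partitioned into at most $k+1$ sets of diameter at most $4S'$. By Lemma~\ref{lem:group}, those who use sites of scale at least $S'$ account for $2^{O(d)}(k+1)$ facilities.
\end{itemize}
Since $k<n$, the total is $(2/\eps)^{O(d)}k\log n$.
\end{proof}

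\subsection{The $q$-th Closest Facility}
In this subsection only, solutions are multisets, so several facilities may share a location.

\begin{corollary}
For every $q\in\{1,\dots,k\}$, Theorems~\ref{thm:max} and~\ref{thm:sum} also hold when each agent pays her distance to the $q$-th closest facility.
\end{corollary}
\begin{proof}
We use a standard greedy selection, as in \citet{CSV22}. Take any solution with $k$ facilities, and let $\delta_i$ be the cost of agent $i$ for it. Scan the agents in nondecreasing order of $\delta_i$. Select an agent if her $q$ closest facilities are disjoint from those of all previously selected agents. At most $k'=\lfloor k/q\rfloor$ agents are selected, and every agent $i$ is within $2\delta_i$ of one of them. So $\MC^*_{k'}$ and $\SC^*_{k'}$ are at most twice the corresponding optima for the new cost. Run the mechanism with $k'$ and $\eps/2$, and open $q$ copies of each facility. Every agent then pays her distance to the closest location, which preserves strategyproofness.
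\end{proof}

\section{Lower Bounds in Euclidean Spaces}\label{sec:euclid}
We now show that additional facilities are necessary. A two-facility mechanism for three agents is called \emph{nice}, following \citet{FT14}, if it is strategyproof and, for some $\rho\ge1$, every agent's cost is at most $\rho$ times the smallest distance between two agents. A strategyproof mechanism with a bounded ratio is nice, because $\MC^*_2$ is at most this smallest distance.

\begin{theorem}\label{thm:euclid}
For $d\ge2$, there is no nice mechanism in $\R^d$.
\end{theorem}

Suppose that a nice mechanism exists. The letters $i,j,h$ denote the three agents, and every statement applies to all ways of naming them. Niceness and \eqref{eq:menu} give the following fact.
\begin{equation}\label{eq:dense}
\text{The menu $I$ of $j$ contains $x_i$ and $x_h$, and $\dist(z,I)\le\rho|x_i-x_h|$ for all $z$.}
\end{equation}

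We also need an elementary formula. Let $I$ be a nonempty closed set, $c(s)=c_0+sv$, and $D(s)=\dist(c(s),I)$. The function $D$ is Lipschitz, so it is the integral of its derivative, which exists almost everywhere. Where the derivative exists, it is zero if $D(s)=0$. Otherwise,
\begin{equation}\label{eq:derivative}
D'(s)=\frac{\ip{c(s)-y}{v}}{D(s)}\qquad\text{for any point $y\in I$ closest to $c(s)$.}
\end{equation}
This holds because $|c(\cdot)-y|\ge D(\cdot)$, with equality at $s$.

\subsection{Two Nearby Agents}
A \emph{context} $(h,a)$ specifies that agent $h$ reports $a$. Fix a context, and let $\kappa=1/(10\rho)$. Reports $p$ and $q$ of agents $i$ and $j$ are \emph{close} if $|p-q|<\kappa R$, where $R=\max\{|p-a|,|q-a|\}$. In that case all costs are less than $R/10$, while $p$ and $q$ are at distance at least $9R/10$ from $a$. So one facility is near $a$, and the other is the unique closest facility for both $i$ and $j$. We denote the latter by $y(p,q)$. By \eqref{eq:dense},
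\begin{equation}\label{eq:lens}
|y(p,q)-p|\le|p-q|\qquad\text{and}\qquad|y(p,q)-q|\le|p-q|.
\end{equation}

\begin{lemma}\label{lem:angle}
If $p,q$ are close and $y=y(p,q)$, then $\ip{p-y}{q-y}\le0$.
\end{lemma}
\begin{proof}
By symmetry, assume $|q-a|\ge|p-a|$. For $\eps\in(0,1)$, move $i$ to $p_\eps=y+\eps(p-y)$. The unique closest point of her menu is $y$, so $y$ remains her closest facility. By \eqref{eq:lens} and convexity, $|p_\eps-q|\le|p-q|$. Hence $p_\eps,q$ are close and $y(p_\eps,q)=y$. Now \eqref{eq:lens} gives $|y-q|\le|p_\eps-q|$. Squaring yields $2\ip{p-y}{q-y}\le\eps|p-y|^2$, and we let $\eps\to0$.
\end{proof}

For $p\ne a$, the \emph{local menu} of $j$ at $p$ is the set of points $z$ with $|z-p|<\kappa|p-a|$ that belong to her menu when $i$ reports $p$.

\begin{lemma}\label{lem:segment}
If the local menu of $j$ at $p$ contains $z$, then it contains the segment $[p,z]$.
\end{lemma}
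\begin{proof}
Let $D(s)$ be the distance from $c=p+s(z-p)$ to the menu of $j$, for $s\in(0,1]$. The reports $p,c$ are close. For $y=y(p,c)$, Lemma~\ref{lem:angle} gives
\[
\ip{c-y}{c-p}=|c-y|^2-\ip{c-y}{p-y}\ge0.
\]
By \eqref{eq:derivative}, $D$ is nondecreasing. Since $D(1)=0$, it vanishes identically.
\end{proof}

\begin{lemma}\label{lem:block}
For $p\ne a$ and a unit vector $v$, the following are equivalent:
\begin{itemize}
\item[(a)] $y(p,p+\eps v)=p$ for some $\eps\in(0,\kappa|p-a|)$;
\item[(b)] $y(p,p+\eps v)=p$ for all such $\eps$;
\item[(c)] $\ip{z-p}{v}\le0$ for every $z$ in the local menu of $j$ at $p$.
\end{itemize}
If they hold, then for all $\ell\ge0$ and all $q$ with $|q-p|<\kappa|p-a|$,
\begin{equation}\label{eq:stable}
|y(p,q)-p|\le2|q-p-\ell v|.
\end{equation}
\end{lemma}
\begin{proof}
Under (a), $p$ is a closest menu point to $p+\eps v$. If some $z$ violated (c), points of $[p,z]$ near $p$ would be closer, and they are in the menu by Lemma~\ref{lem:segment}. So (a) implies (c).

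Assume (c), and let $z=y(p,q)$. By \eqref{eq:lens}, $z$ is in the local menu and $|z-q|^2\le|p-q|^2$. Hence
\[
|z-p|^2\le2\ip{z-p}{q-p}\le2\ip{z-p}{q-p-\ell v},
\]
which proves \eqref{eq:stable}. Taking $q=p+\eps v$ and $\ell=\eps$ gives (b), and (b) implies (a).
\end{proof}

When these conditions hold, we say that \emph{$i$ blocks $j$ at $p$ in direction $v$}. We use the same words for positive multiples of $v$. The next lemma says that any agent with positive cost is blocked, even if her closest facility is not at another agent's position.

\begin{lemma}\label{lem:transfer}
Let $y\notin\{x_j,x_h\}$ be a facility closest to $j$ in a profile $\bx$. Then $i$ blocks $j$ at $y$ in direction $x_j-y$, in context $(h,x_h)$.
\end{lemma}
\begin{proof}
Move $j$ to $q=y+\eps(x_j-y)$ for small $\eps>0$. The unique closest point of her menu is $y$, so $y$ stays open. Hence $y$ is in the menu of $i$ in the new profile, and stays open when we next move $i$ to $y$. The reports $y,q$ are close, and their shared facility is $y$.
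\end{proof}

\begin{lemma}\label{lem:forward}
If $i$ blocks $j$ at $p$ in direction $v$, then she also does so at every point $p+sv$, $s\ge0$, for which the segment $[p,p+sv]$ avoids $a$.
\end{lemma}
\begin{proof}
Let $|v|=1$ and $q=p+\frac\kappa2|p-a|v$. Every $p'\in[p,q]$ satisfies $|p-q|<\kappa|p'-a|$. Since $y(p,q)=p$, the local menu of $i$ at $q$ contains $p$. By Lemma~\ref{lem:segment}, it contains $[p,q]$. Thus $y(p',q)=p'$ for every $p'\in[p,q)$, which is condition (a) at $p'$. We repeat this step. Along a segment that avoids $a$, the step lengths are bounded away from zero.
\end{proof}

Two agents cannot block each other at nearby points in directions that form a clearly obtuse angle. We need the following quantitative form of this fact.

\begin{lemma}\label{lem:cross}
Suppose that $i$ blocks $j$ at $p$ in unit direction $v$, that $j$ blocks $i$ at $q$ in unit direction $u$, and that $|p-q|<\kappa\min\{|p-a|,|q-a|\}$. Then, for every $\ell\ge0$,
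\[
-\ell\ip uv\le3|q-p-\ell v|.
\]
\end{lemma}
\begin{proof}
Let $z=y(p,q)$ and $\eta=|q-p-\ell v|$. By \eqref{eq:stable}, $|p-z|\le2\eta$. By \eqref{eq:lens}, $z$ is in the local menu of $i$ at $q$, so $\ip{z-q}{u}\le0$. Now take the inner product of $u$ with
\[
-\ell v=(p-z)+(z-q)+(q-p-\ell v).\qedhere
\]
\end{proof}

\subsection{Changing the Context}
So far, agent $h$ has stayed in place. We now send the blocked agent far away, so that she takes over the role of $h$. The main step is to show that the blocking agent keeps her facility.

\begin{lemma}\label{lem:switch}
Suppose that $i$ blocks $j$ at $p$ in direction $t-p$ in context $(h,a)$. Suppose also that $[p,t]$ avoids $a$ and $|t-p|\ge(\rho+2)|p-a|$. Then $i$ blocks $h$ at $p$ in direction $a-p$ in context $(j,t)$.
\end{lemma}
\begin{proof}
Let $I$ be the menu of $i$ when $j$ reports $t$ and $h$ reports $a$. We first show that $p\in I$. Write $t=p+Tv$ with $|v|=1$, and let $D(s)=\dist(t-sv,I)$. By \eqref{eq:dense}, $D(0)=0$. Let $\delta=\dist(a,[p,t])>0$, and fix $0<\ell<\min\{T,\kappa\delta/4\}$.

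Consider $s\in[0,T-\ell]$ with $0<D(s)\le\ell$. Let $i$ report $c=t-sv$, and let $q$ be a facility closest to her. Then $|q-a|>\delta/2$. By Lemma~\ref{lem:transfer}, $j$ blocks $i$ at $q$ in direction $u=(c-q)/D(s)$. By Lemma~\ref{lem:forward}, $i$ blocks $j$ at $c-\ell v$ in direction $v$. These two points are at distance at most $2\ell<\kappa\delta/2$, so Lemma~\ref{lem:cross} applies. Together with \eqref{eq:derivative}, it gives
\[
D'(s)=-\ip uv\le3D(s)/\ell
\]
for almost every such $s$. Hence $e^{-3s/\ell}D(s)$ is nonincreasing as long as $D\le\ell$. Since $D(0)=0$, it follows that $D=0$ on $[0,T-\ell]$. Letting $\ell\to0$ gives $p\in I$.

So $p$ is opened when $i,j,h$ report $p,t,a$, respectively. The cost of $j$ is at most $\rho|p-a|<|t-p|$, so the other facility is within $\rho|p-a|$ of $t$. Its distance from $a$ is at least $|t-p|-(\rho+1)|p-a|\ge|p-a|$. Thus $p$ is a facility closest to $h$, and Lemma~\ref{lem:transfer} completes the proof.
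\end{proof}

Lemma~\ref{lem:transfer} lets \emph{either} of the other two agents block an agent with positive cost. We can now bring these two statements into one context and compare them.

\begin{lemma}\label{lem:outward}
Let $y\ne x_j$ be a facility closest to $j$ in a profile $\bx$. If the closed ray from $y$ through $x_j$ contains neither $x_i$ nor $x_h$, then $\ip{x_j-y}{x_h-y}\le0$.
\end{lemma}
\begin{proof}
Let $v$ and $u$ be the unit vectors in the directions $x_j-y$ and $x_h-y$. Fix $L>0$ and put $p=y+Lv$. By Lemmas~\ref{lem:transfer} and~\ref{lem:forward},
\begin{itemize}
\item $i$ blocks $j$ at $y$ in direction $v$, in context $(h,x_h)$;
\item $h$ blocks $j$ at $p$ in direction $v$, in context $(i,x_i)$.
\end{itemize}
Take $t$ sufficiently far along the ray, and apply Lemma~\ref{lem:switch} to both statements. In the common context $(j,t)$, agent $i$ blocks $h$ at $y$ in direction $u$, and $h$ blocks $i$ at $p$ in direction $x_i-p$. We may assume $|p-y|<\kappa\min\{|p-t|,|y-t|\}$. Lemma~\ref{lem:cross}, with $q=y$ and $\ell=|x_i-p|$, gives
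\[
-\ip{u}{x_i-p}\le3|y-x_i|.
\]
Substituting $p=y+Lv$, we obtain $L\ip uv\le4|y-x_i|$. Since $L$ is arbitrary, $\ip uv\le0$.
\end{proof}

\subsection{Dominating Agents}
In context $(h,a)$, a direction $v$ is \emph{inward} at $q$ if $\ip{v}{a-q}>0$. We say that $i$ \emph{dominates} $j$ in this context if she blocks $j$ at some point in some inward direction. In dimension at least two, one such point and direction force many more.

\begin{lemma}\label{lem:spread}
If $i$ dominates $j$ in context $(h,a)$, then there is $r>0$ such that $i$ blocks $j$ in every inward direction at every point $q$ with $0<|q-a|\le r$.
\end{lemma}
\begin{proof}
Let $q$ be any point at which $i$ blocks $j$ in an inward direction.

\medskip\noindent{\bf Other directions.}
Let $V$ be the set of inward unit directions in which $i$ blocks $j$ at $q$. It is nonempty. By condition (c) of Lemma~\ref{lem:block}, it is closed in the open hemisphere of inward directions. We show that it is also open, so that it is the whole hemisphere.

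Suppose that $v\in V$ is a limit of inward unit vectors $v_m\notin V$. Put $\eps=\frac\kappa2|q-a|$, $c_m=q+\eps v_m$ and $y_m=y(q,c_m)$. Then $y_m\ne q$, while $y_m\to q$ by \eqref{eq:stable}. Thus $c_m-y_m\to\eps v$, and $\ip{c_m-y_m}{a-y_m}>0$ for all large $m$. By Lemma~\ref{lem:outward}, the ray from $y_m$ through $c_m$ contains $q$ or $a$. Lemma~\ref{lem:angle} gives
\begin{equation}\label{eq:ym}
\ip{q-y_m}{c_m-y_m}\le0,
\end{equation}
so this ray does not contain $q$. Hence $a-y_m$ is a positive multiple of $c_m-y_m$. In the limit, $a-q$ is a positive multiple of $v$. Moreover, \eqref{eq:ym} now gives
\[
\ip{y_m-q}{a-q}=\ip{y_m-q}{a-y_m}+|y_m-q|^2>0.
\]
So $\ip{y_m-q}{v}>0$. As $y_m$ is in the local menu of $j$ at $q$, this contradicts condition (c).

\medskip\noindent{\bf Other points.}
Take $a$ as the origin. Let $Q$ be the set of nonzero points at which $i$ blocks $j$ in some inward direction, and hence in all of them. Suppose that $q\in Q$ and $0<|q'|<|q|\cos\alpha$, where $\alpha$ is the angle between $q$ and $q'$. Then $\ip{q'-q}{-q'}>0$, so $q'-q$ is inward at every point of $[q,q']$. In particular, this segment avoids the origin. By Lemma~\ref{lem:forward}, $q'\in Q$.

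Now let $q'$ be any point with $0<|q'|<|q|$, at angle $\alpha\in[0,\pi]$ from $q$. Choose $N\ge3$ such that $\cos^N(\alpha/N)>|q'|/|q|$. In a plane containing $0$, $q$ and $q'$, move from $q$ to $q'$ in $N$ steps, each of which rotates by $\alpha/N$ and scales by $(|q'|/|q|)^{1/N}$. Each step stays in $Q$. So $Q$ contains a punctured ball around the origin.
\end{proof}

\begin{lemma}\label{lem:exists}
In every context $(h,a)$, one of the other two agents dominates the other.
\end{lemma}
\begin{proof}
Take close reports $p\ne q$. One of the two agents, say $j$, has positive cost. Suppose that $i$ does not dominate $j$. Keep $i$ at $p$, and let $D(s)$ be the cost of $j$ when she is at $c=a+s(q-a)$, for $s\ge1$.

Suppose that $D(s)>0$, and let $y$ be a facility closest to her. Then $\ip{c-y}{a-y}\le0$. This is trivial if $y=a$, and otherwise follows from Lemma~\ref{lem:transfer} and our assumption. By \eqref{eq:derivative}, for almost every such $s$,
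\[
D'(s)=\frac{\ip{c-y}{c-a}}{sD(s)}=\frac{D(s)^2-\ip{c-y}{a-y}}{sD(s)}\ge\frac{D(s)}{s}.
\]
So $D(s)/s$ is nondecreasing. Since $D(1)>0$, the function $D$ is unbounded, contradicting \eqref{eq:dense}.
\end{proof}

The last lemma plays the role that the spread of decisiveness plays in the proof of the theorem of \citet{Arrow63}.

\begin{lemma}\label{lem:contagion}
If $i$ dominates $j$ in some context $(h,a)$, then $i$ dominates $h$ in context $(j,t)$ whenever $|t|$ is sufficiently large.
\end{lemma}
\begin{proof}
Let $r$ be as in Lemma~\ref{lem:spread}, and suppose that $|t-a|\ge(\rho+2)r$. Choose $q$ such that $|q-a|=r$ and $q-a$ is perpendicular to $t-a$. Then $\ip{t-q}{a-q}=r^2>0$, so $i$ blocks $j$ at $q$ in direction $t-q$. The segment $[q,t]$ avoids $a$ and has length at least $(\rho+2)r$. By Lemma~\ref{lem:switch}, $i$ blocks $h$ at $q$ in direction $a-q$ in context $(j,t)$. The same inner product shows that this direction is inward in the new context.
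\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Call an agent \emph{strong} if she dominates another agent in some context. By Lemma~\ref{lem:exists}, there is a strong agent $i$. The same lemma, applied to a context that fixes the report of $i$, gives a second strong agent $j$. By two applications of Lemma~\ref{lem:contagion}, a strong agent dominates either of the other agents whenever the third is sufficiently far from the origin. So there is a context $(h,a)$ in which $i$ and $j$ dominate each other.

By Lemma~\ref{lem:spread}, there are close points $p\ne q$ with $|p-a|=|q-a|$ such that $i$ blocks $j$ at $p$, and $j$ blocks $i$ at $q$, in all inward directions. Let $z=y(p,q)$. By \eqref{eq:lens} and condition (c), $\ip{z-p}{v}\le0$ for every $v$ with $\ip{v}{a-p}>0$. So $z-p$ is a nonnegative multiple of $p-a$. Likewise, $z-q$ is a nonnegative multiple of $q-a$. Thus $z\neq a$ lies on two different rays from $a$, a contradiction.
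\end{proof}

\subsection{Agent-Constrained Mechanisms}
A mechanism is \emph{agent-constrained} if it builds only at reported positions. For such mechanisms, additional facilities do not help until there is one for everybody.

\begin{theorem}\label{thm:constrained}
In $\R^d$ with $d\ge2$, an agent-constrained strategyproof mechanism with a bounded ratio against $k\geq2$ facilities opens a facility at every report.
\end{theorem}
\begin{proof}
Fix an agent $j$. Let $P$ be the finite set of the other reports, and let $I$ be her menu. If she reports $z\notin I$, all facilities lie in $P$, so $\dist(z,P)\le\dist(z,I)$. Hence the boundary of $I$ is contained in $P$. It follows that $I\setminus P$ is both open and closed in the connected set $\R^d\setminus P$. It is also nonempty, because her cost is at most $\rho$ times the diameter of $P$ wherever she is. As $I$ is closed, $I=\R^d$, and her report is always opened.
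\end{proof}

\section{Networks and Manifolds}\label{sec:general}
A \emph{network} is a finite connected graph with at least one edge and with positive edge lengths. Agents and facilities may be anywhere on its edges, and distances are measured along shortest paths.

\subsection{Stars}
A \emph{star} consists of finitely many half-lines, called \emph{legs}, that share an endpoint $o$. The first impossibility on a star is due to \citet{FT14}. We need it for every number of legs from three upward, and the method of the previous section gives a short proof.

\begin{lemma}\label{lem:star}
There is no nice mechanism on a star with at least three legs.
\end{lemma}
\begin{proof}
Suppose that there is one. Facts \eqref{eq:dense} and \eqref{eq:lens}, and the definition of $y(p,q)$, hold in any metric space. We say that $i$ blocks $j$ at $p$ along a path leaving $p$ if $y(p,q)=p$ for all $q$ on that path sufficiently near $p$. If $y$ is a closest menu point to $z$, then it is the unique closest menu point to all points of $[y,z]$ sufficiently near $y$. So Lemma~\ref{lem:transfer} holds with the same proof.

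\medskip\noindent{\bf Nearby agents.}
For close $p,q$, the point $y=y(p,q)$ lies on the path $[p,q]$. Suppose not, and assume by symmetry that $\dist(p,a)\ge\dist(q,a)$. The paths from $y$ to $p$ and to $q$ share an initial part. Move $j$ to a point $q'\ne y$ of this part very near $y$. Then $\dist(p,q')<\dist(p,y)\le\dist(p,q)$. So $p,q'$ are close and $y(p,q')=y$, which contradicts \eqref{eq:lens}.

Consider a path so short that all its pairs of points are close, and identify it with an interval $[\alpha,\beta]$. If $i$ reports $p$ in this interval, the menu of $j$ meets $[p,\beta]$ in an interval starting at $p$. Otherwise, a report $q$ just before the right end of a gap would have no closest menu point in $[p,q]$. Hence $y(p,q)=\min\{q,y(p,\beta)\}$ for $p\le q$. Symmetrically, $y(p,\beta)=\max\{p,\mu\}$, where $\mu=y(\alpha,\beta)$. We obtain a median formula, as in \citet{Moulin80}:
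\begin{equation}\label{eq:median}
y(p,q)=\min\{q,\max\{p,\mu\}\}\qquad\text{for }\alpha\le p\le q\le\beta.
\end{equation}
Covering a longer path by overlapping short ones gives the following statement.
\begin{itemize}
\item[$(*)$] Let $[p,t]$ avoid $a$, and let $i$ block $j$ at $p$ toward $t$. Then $i$ blocks $j$ toward $t$ at every point of $[p,t)$, and $j$ blocks $i$ toward $p$ at no point of $(p,t]$.
\end{itemize}

\medskip\noindent{\bf Changing the context.}
Lemma~\ref{lem:switch} also holds. Let $q$ be the first point of $[p,t]$ in the menu of $i$ when $j$ and $h$ report $t$ and $a$. If $q\ne p$, a report of $i$ just before $q$ is served at $q$. By Lemma~\ref{lem:transfer}, $j$ then blocks $i$ at $q$ toward $p$, contradicting $(*)$. So $p$ is in the menu, and the last paragraph of the proof of Lemma~\ref{lem:switch} applies unchanged.

\medskip\noindent{\bf The contradiction.}
For a leg $B$ and a context $(h,a)$ with $a\notin B$, say that $i$ \emph{holds $B$ against $j$} if she blocks $j$ away from $o$ at some point of $B\setminus\{o\}$. In every context with $a\ne o$, some agent holds some leg. To see this, apply \eqref{eq:median} to a short path through $o$ whose ends lie on two legs that do not contain $a$. If $\mu<\beta$, then $i$ holds the leg of $\beta$. If $\mu=\beta$, then $j$ holds the leg of $\alpha$. As in the Euclidean proof, there are thus two different agents who each hold a leg in some context.

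Suppose that $i$ holds $B$ against $j$. For every sufficiently distant $t\in B$, Lemma~\ref{lem:switch} shows that $i$ blocks $h$ toward $o$ at a point between $o$ and $t$, in context $(j,t)$. By $(*)$, she holds every leg other than $B$ against $h$ in that context. We repeat this argument. Since there are at least three legs, it follows that whenever either of the other agents is sufficiently far along any leg, $i$ holds all other legs against the remaining agent.

Consequently, in some context two agents $i$ and $j$ hold the same leg $B$ against each other. By $(*)$, they block each other away from $o$ at a common point $p\in B\setminus\{o\}$. When $i$ reports $p$, the menu of $j$ omits all points just beyond $p$. By \eqref{eq:dense}, it has a first point $q$ beyond $p$ on $B$. A report of $j$ just before $q$ is served at $q$, so $i$ blocks $j$ at $q$ toward $p$ by Lemma~\ref{lem:transfer}. But $j$ blocks $i$ at $p$ toward $q$, contradicting $(*)$.
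\end{proof}

\subsection{A Complete Classification}
Let $Y$ be $\R^d$ or a star, with origin $o$. We say that $X$ \emph{resembles $Y$ at $z$} if there is a homeomorphism $\varphi$ from a neighborhood of $o$ onto a neighborhood of $z=\varphi(o)$ such that $\dist(\varphi(u),\varphi(v))/\dist(u,v)\to1$ as distinct points $u,v$ tend to $o$. Zooming in at $z$ transfers our lower bounds to $X$.

\begin{theorem}\label{thm:local}
Suppose that, at some point, $X$ resembles $\R^d$ with $d\ge2$ or a star with at least three legs. Then, for all $n>k\ge2$, no strategyproof $k$-facility mechanism on $X$ has a bounded ratio.
\end{theorem}
\begin{proof}
Suppose that there is such a mechanism. Let $Y$, $z$ and $\varphi$ be as above. We construct a nice mechanism on $Y$, contradicting Theorem~\ref{thm:euclid} or Lemma~\ref{lem:star}.

First merge $n-k$ agents into one, who submits the same report for all of them. This preserves strategyproofness \citep{LSWZ10}: replacing their false reports by their common true position, one at a time, never increases their cost. We now have $k+1$ agents, and for some $\rho\geq 1$ each cost is at most $\rho$ times the smallest distance between two of them. Fix $k-2$ agents at distinct points other than $z$.

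Given $\bx\in Y^3$ and a large integer $s$, place the remaining three agents at the points $\varphi(x_i/s)$. Let $y_i^s(\bx)$ be a facility closest to agent $i$. All costs are $O(1/s)$. So, for large $s$, the fixed agents use $k-2$ distinct facilities bounded away from $z$, and the points $y_1^s(\bx),y_2^s(\bx),y_3^s(\bx)$ take at most two values. Moreover, the sequences $s\cdot\varphi^{-1}(y_i^s(\bx))$ are bounded in $Y$.

Fix one nonprincipal ultrafilter on the positive integers, and let $g_i(\bx)$ be the limit of the $i$-th sequence along it. These limits exist because closed bounded subsets of $Y$ are compact. The set $g(\bx)=\{g_1(\bx),g_2(\bx),g_3(\bx)\}$ has at most two points. If $\bx'$ differs from $\bx$ at most in coordinate $i$, strategyproofness gives
\[
\dist(\varphi(x_i/s),y_i^s(\bx))\le\dist(\varphi(x_i/s),y_j^s(\bx'))\qquad\text{for }j=1,2,3.
\]
Multiplying by $s$ and taking limits yields $\dist(x_i,g_i(\bx))\le\dist(x_i,g(\bx'))$. So $g$ is strategyproof. The cost bound passes to the limit in the same way, and $g$ is nice.
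\end{proof}

\begin{theorem}\label{thm:classification}
Let $X$ be a network or a connected Riemannian manifold of positive dimension, possibly with boundary, and let $n\ge3$. There is a strategyproof two-facility mechanism with a bounded ratio on $X$ if and only if $X$ is isometric to an interval of $\R$ or to a circle with the arc-length metric.
\end{theorem}
\begin{proof}
On an interval, bounded or not, opening the leftmost and rightmost reports is strategyproof and has social-cost ratio $n-2$ \citep{PT13}. On a circle, \citet{LSWZ10} give a deterministic strategyproof mechanism with social-cost ratio $n-1$.

Every other network has a vertex of degree at least three, and resembles a star there. Every other manifold has dimension $d\ge2$, and resembles $\R^d$ at an interior point through the exponential map. Theorem~\ref{thm:local} applies in both cases.
\end{proof}

\section{Conclusion and Open Questions}
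Among networks and Riemannian manifolds, the two known positive results for two facilities are the only ones possible. A second dimension, or a single junction, rules out every deterministic strategyproof mechanism with a bounded ratio. In bounded doubling dimension, however, a constant factor more facilities suffices to match the optimal maximum cost, and a logarithmic factor suffices for the social cost.

We have not determined the least number of facilities needed for a bounded ratio against $k\ge2$ facilities in $\R^d$. For $d\ge2$, it lies between $k+1$ and $2^{O(d)}k$, and we do not know whether it must grow with the dimension. We also do not know whether deterministic mechanisms need the factor $\log n$ for the social cost. Our threshold functions use exact clustering optima, so efficient implementations would call for monotone approximations of these values. Finally, the Euclidean lower bound relies on inner products. It would be interesting to extend it to other norms, and to decide whether Theorem~\ref{thm:classification} holds for all geodesic spaces.

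\end{document}
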